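\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\title[Spherical classes of unbounded filtration]{Koszul duality and spherical classes of unbounded Adams filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{THM}{Theorem}
\newtheorem*{CONJ}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sfP}{\mathsf{P}}
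\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\hq}{/\!/}

\begin{document}

\begin{abstract}
Kuhn conjectured that, if the mod $p$ cohomology of a spectrum $X$ is finitely generated over the Steenrod algebra, then the Hurewicz map of $\Omega^\infty X$ vanishes on all classes of sufficiently high Adams filtration. This is disproved at the prime two, by a connective spectrum of finite type with cyclic cohomology.

The algebraic input is a consequence of instability: certain transfers between exterior subalgebras of the Steenrod algebra vanish through a long range of cohomological degrees. The topological input is a realization by spectra of Koszul duality for these subalgebras, in which the dual generators are iterated Dyer-Lashof operations and the length filtration supplies the Adams filtration.
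\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connective spectrum of finite type. The Hurewicz map of its infinite loop space,
\[
h : \pi_n X \rightarrow H_n(\Omega^\infty X;\F_p), \qquad n>0,
\]
can detect classes of positive Adams filtration, unlike the stable Hurewicz map. Elements of its image are called spherical. The question considered here is how large the filtration of a detected class can be.

For the sphere spectrum at $p=2$, the Curtis conjecture \cite{Curtis} predicts that only the classes of Hopf or Kervaire invariant one are detected; a proof is given in the recent preprint \cite{OpenAI}. For suspension spectra the question is approximated by the Lannes-Zarati homomorphism \cite{LZ}; see \cite{HP}. For general $X$, Kuhn \cite{Kuhn} proved that a detected class of filtration $s$ has degree at least $cp^s$ when $X$ is $(c-1)$-connected, $c>0$. He deduced that $h$ has finite image when $H^*(X;\F_p)$ is finitely presented over the Steenrod algebra $\A$. The example of $BP$ shows that finite generation does not suffice for this, and he proposed the following (see also the survey \cite[Section 6.1]{Psurvey}).

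\begin{CONJ}[{\cite[Section 1.2]{Kuhn}}]
If $H^*(X;\F_p)$ is a finitely generated $\A$-module, then there is an $s$ such that $h$ vanishes on all classes of Adams filtration at least $s$.
\end{CONJ}

The main result shows that this is false. From now on $p=2$.

\begin{THM}
\label{THM:main}
There is a connective $2$-local spectrum $X$ of finite type with the following properties.
\begin{enumerate}
\item The $\A$-module $H^*X$ is cyclic.
\item For each $s\geq 1$, there is a class $\alpha_s\in\pi_{n_s}X$, $n_s>0$, of Adams filtration at least $s$, whose Hurewicz image in $H_{n_s+j}(\Omega^\infty\Sigma^jX)$ is non-zero for $0\leq j\leq s$.
\end{enumerate}
In particular, the conjecture fails for $X$ and for each of its suspensions.
\end{THM}

Even without a hypothesis on the cohomology, no example with unbounded filtration seems to have been recorded.

One motivation is Powell's study \cite{Powell} of the derived functors of destabilization, which builds on \cite{LZ,KMcC}. That work analyses instability through Koszul duality, under which Steenrod operations are exchanged with Dyer-Lashof operations and homological degree with length. Here a Koszul duality appears for finite subalgebras of $\A$, for which the duality can be realized by spectra.

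For $t+2\leq b\leq 2t+2$, let $E_b\subset\A$ be the exterior algebra on the Milnor basis elements $P^a_k$ with $k>t$ and $a+k<b$, and let $d_b$ be its top degree. The following is proved in Section \ref{sect:transfer}.

\begin{THM}
\label{THM:transfer}
Let $M$ be an unstable module and suppose that $b+r\leq 2t+2$. The transfer
\[
\Ext^i_{E_b}(\Sigma^\delta\F_2,M)\rightarrow \Ext^i_{E_{b+r}}(\Sigma^{\delta+d_{b+r}-d_b}\F_2,M)
\]
is zero for $i<r$ and $\delta\leq d_b$.
\end{THM}

The prototype is Wilson's splitting theorem \cite{Wilson}, which concerns the Milnor primitives. The advantage of $E_b$ is that it has many generators of nearly the same degree. Thus $d_b$ can be made arbitrarily large in comparison with the degrees of the generators of $E_{b+r}$.

Section \ref{sect:koszul} realizes the Koszul dual polynomial algebra by commuting self-maps of Mahowald's spectrum $y(q)$. This uses the relationship between $y(q)$ and a triple loop space that was exploited by Mahowald, Ravenel and Shick \cite{MRS}. The $s$th power of an ideal in this polynomial algebra gives a class of filtration at least $s$, and Section \ref{sect:spherical} deduces from Theorem \ref{THM:transfer} that $h$ detects it. Section \ref{sect:cyclic} assembles these examples into one spectrum with cyclic cohomology.

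Odd primes are not treated, and no attempt is made to minimize the degrees $n_s$.

\section{Preliminaries}

Spectra are $2$-local, $\F=\F_2$ and $H=H\F$. (Co)homology has coefficients in $\F$, and $\A$-modules are cohomological. Limits and colimits are understood in the homotopical sense.

\subsection{Exterior subalgebras of $\A$}

Write $\A_*=\F[\xi_1,\xi_2,\ldots]$ and let $\zeta_k$ be the conjugate of $\xi_k$. The Milnor basis element $Sq(R)$, dual to $\xi^R$, has excess $\sum r_k$. Its {\em weight} is $\wt\, Sq(R)=\sum r_k2^k$, the sum of its degree and its excess. In an unstable module, $Sq(R)$ annihilates the classes of degree less than its excess.

\begin{nota}
\
\begin{enumerate}
\item For $\lambda=(a,k)$ with $a\geq 0$ and $k\geq 1$, put $z_\lambda=\xi_k^{2^a}$ and let $P_\lambda=P^a_k$ be its dual. Each monomial of $\A_*$ is uniquely of the form $z_\Xi=\prod_{\lambda\in\Xi}z_\lambda$, for a finite set $\Xi$.
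\item Put $\Lambda(t,b)=\{(a,k) \mid k>t,\ a+k<b\}$.
\item For $t+2\leq b\leq 2t+2$, let $E(t,b)$ be the span of the duals of the $z_\Xi$ with $\Xi\subset\Lambda(t,b)$. When $t$ is understood, write $E_b$ for $E(t,b)$, $\omega_b$ for its top class and $d_b=|\omega_b|$.
\end{enumerate}
\end{nota}

By Milnor's coproduct formula, $E_b$ is a sub Hopf algebra of $\A$. Its dual is $\bigotimes_{t<k<b}\F[\xi_k]/(\xi_k^{2^{b-k}})$, in which the $\xi_k$ are primitive. Hence $E_b$ is exterior on the $P_\lambda$, $\lambda\in\Lambda(t,b)$, and $\prod_{\lambda\in\Xi}P_\lambda$ is dual to $z_\Xi$. Since $d_b=\sum_{t<k<b}(2^{b-k}-1)(2^k-1)$,
\begin{equation}
\label{eqn:top}
(b-t-1)2^{b-2}\leq d_b\leq (b-t)2^b .
\end{equation}

For $b\leq b'$, the {\em transfer} is the map on $\Ext$ induced by change of rings and the inclusion of the socle $\Sigma^{d_{b'}-d_b}\F\rightarrow E_{b'}\hq E_b$.

\subsection{Ring spectra and their modules}

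Mahowald \cite{Mahowald} identified $H$ with the Thom spectrum of a double loop map $\Omega^2S^3\rightarrow BO$. Restriction to the loops on the James stage $J_{2^q-1}S^2\subset\Omega S^3$ gives an $\mathbb{E}_1$-ring $y(q)$ with $H_*y(q)=\F[\zeta_1,\ldots,\zeta_q]$ (see \cite{MRS}). The fibre of $y(q)\rightarrow H$ has its first homotopy group in degree $2^{q+1}-2$.

Equip $BP$ with the $\mathbb{E}_4$-structure of \cite{BM}. Ravenel's spectrum $T(u)$ is an $\mathbb{E}_1$-skeleton of $BP$ \cite{BL}. In particular, there is a map of $\mathbb{E}_1$-rings $T(u)\rightarrow BP$ that identifies $H_*T(u)$ with $\F[\zeta_1^2,\ldots,\zeta_u^2]$.

Let $\sfR$ be $y(q)$ or $T(u)$. For a right $\sfR$-module $N$, put $H_*^{\sfR}N=\pi_*(N\wedge_{\sfR}H)$. Its dual $H^*_{\sfR}N$ consists of the $\sfR$-linear maps to suspensions of $H$.

\begin{lem}
\label{lem:relative}
The algebra $\Gamma=H^*_{\sfR}H$ is the sub Hopf algebra of $\A$ dual to $\A_*\otimes_{H_*\sfR}\F$. For $N$ bounded below and of finite type, there is a natural isomorphism $\A\otimes_\Gamma H^*_{\sfR}N\cong H^*N$. Hence a map of such modules is zero, injective or surjective on $H_*$ if and only if it is so on $H_*^{\sfR}$.
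\end{lem}

\begin{proof}
The first statement holds because $\A_*$ is free over its sub Hopf algebra $H_*\sfR$. The natural map $\A\otimes_\Gamma H^*_{\sfR}N\rightarrow H^*N$ is then an isomorphism for $N=\sfR$. Since $\A$ is free over $\Gamma$, the rest follows by induction over cells.
\end{proof}

The following standard description of cell structures is also used (cf. \cite{GKRW}). Let $\sfR\rightarrow\sfR'$ be a map of $\N$-graded $\mathbb{E}_n$-rings, both equal to $\Sph$ in grading zero. Then $\sfR'$ is built from $\sfR$ by attaching $\mathbb{E}_n$-cells, one grading at a time. The cells in grading $i$ are those of the grading $i$ part of $\Sigma^{-n}(\mathrm{Bar}^n\sfR'/\mathrm{Bar}^n\sfR)$.

\subsection{Subquotients}

\begin{defn}
A spectrum $W$ is a {\em subquotient} of $Z$ if there are maps $Z\leftarrow Z'\rightarrow W$ of bounded-below spectra of finite type, the first injective and the second surjective in homology.
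\end{defn}

\begin{lem}
\label{lem:subquot}
If $Z'\rightarrow W$ is surjective and $Y\rightarrow W$ is injective in homology, then $Z'\times_WY$ maps injectively to $Z'$ and surjectively to $Y$ in homology. In particular, a subquotient of a subquotient of $Z$ is a subquotient of $Z$.
\end{lem}

\begin{proof}
By the Mayer-Vietoris sequence, homology preserves this pullback.
\end{proof}

\section{Instability and the transfer}
\label{sect:transfer}

Conjugation by a total Steenrod operation moves $E_b$ within $E_{b+r}$, in a family that extends over projective $r$-space. Instability bounds the degree of the resulting family of cocycles. Throughout the section, $t+2\leq b<b+r\leq 2t+2$.

\subsection{Conjugation}

Write additive power series over an $\F$-algebra as $g=\sum g_iF^i$, where $F$ is the Frobenius, and multiply them by composition. If $g_0=1$, put $Sq(g)=\sum_R g_1^{r_1}g_2^{r_2}\cdots Sq(R)$. Milnor's formula reads $Sq(g)Sq(g')=Sq(g'g)$.

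The algebra $E_b$ is the group algebra of the finite group scheme of series
\[
f=\sum_{t<k<b}f_kF^k, \qquad f_k^{2^{b-k}}=0,
\]
under addition, the series $f$ corresponding to $Sq(1+f)$. Let $g=g_0+g_1F+\ldots+g_rF^r$ have indeterminate coefficients. Then
\begin{equation}
\label{eqn:products}
(fg)_l=\sum_k f_k\,g_{l-k}^{2^k}, \qquad (gf)_l=\sum_i g_i\,f_{l-i}^{2^i}.
\end{equation}
It follows that $(fg)_l^{2^{b+r-l}}=0$ for $l\leq b+r$ and $(gf)_l^{2^{b-l}}=0$ for $l\leq b$, and that the higher coefficients vanish. Hence $f\mapsto fg$ and $f\mapsto gf$ induce morphisms of augmented algebras
\[
\gamma:E_b\rightarrow E_{b+r}[g_0,\ldots,g_r], \qquad \theta:E_b\rightarrow E_b[g_0,\ldots,g_r].
\]

\begin{lem}
\label{lem:conj}
Let $x\in E_b$ be a Milnor basis element.
\begin{enumerate}
\item The element $\gamma(x)$ is homogeneous of degree $\wt\, x$ in $g_0,\ldots,g_r$.
\item Each Milnor basis element $x'$ occurring in $\theta(x)$ has the same weight as $x$. Its coefficient is homogeneous of degree the excess of $x'$.
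\item For $g_0=1$, one has $\gamma(x)Sq(g)=Sq(g)\theta(x)$.
\item If $g$ is specialized to a non-zero series over a field, then $\gamma$ becomes an injective morphism of Hopf algebras.
\end{enumerate}
\end{lem}

\begin{proof}
The coefficient of $Sq(R')$ in $\gamma(Sq(R))$ is that of $f^R$ in $(fg)^{R'}$, and similarly for $\theta$. Thus (1) and (2) are read off from (\ref{eqn:products}). For (3), the identity $g(1+fg)=(1+gf)g$ gives $Sq(1+fg)Sq(g)=Sq(g)Sq(1+gf)$; compare coefficients of $f^R$.

For (4), let $g_h$ be the first non-zero coefficient. Then $(fg)_{k+h}$ is the sum of $f_kg_h^{2^k}$ and terms involving $f_{k'}$ with $k'<k$. Hence $f\mapsto fg$ is a closed immersion.
\end{proof}

\subsection{Vanishing of the transfer}

\begin{proof}[Proof of Theorem \ref{THM:transfer}]
Work over $\mathbf{P}^r=\mathrm{Proj}\,\F[g_0,\ldots,g_r]$. Put
\[
\mathcal{E}=E_{b+r}\otimes\calo, \qquad \mathcal{B}=\bigoplus_x \calo(-\wt\, x)\cdot x,
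\]
where $x$ runs over the Milnor basis of $E_b$. Since $E_b$ is graded by weight, $\mathcal{B}$ is a sheaf of augmented algebras; let $\overline{\mathcal{B}}$ be its augmentation ideal. By Lemma \ref{lem:conj}(1), $\gamma$ defines a morphism $\mathcal{B}\rightarrow\mathcal{E}$.

A finite-dimensional Hopf algebra is free over each sub Hopf algebra. By Lemma \ref{lem:conj}(4), Nakayama's lemma and a comparison of ranks, $\mathcal{E}$ is therefore locally free over $\mathcal{B}$. Hence $\mathcal{N}=\mathcal{E}\otimes_{\mathcal{B}}\calo$ is a vector bundle, and it is resolved by the bar complex $\mathcal{E}\otimes\overline{\mathcal{B}}^{\otimes\bullet}$.

Put $w=\wt\,\omega_b$, so that $w>d_b\geq\delta$. By local freeness, multiplication by $\gamma(\omega_b)$ identifies $\mathcal{N}$ with the annihilator of $\overline{\mathcal{B}}$ in $\mathcal{E}(w)$. This annihilator contains $\omega_{b+r}\otimes\calo(w)$. One obtains an $\mathcal{E}$-linear map
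\[
\iota:\calo(w)\rightarrow\mathcal{N},
\]
where $\mathcal{E}$ acts on the source through the augmentation. Its fibre at $[1:0:\ldots:0]$ is the inclusion of the socle of $E_{b+r}\hq E_b$.

Let $\phi:\overline{E}_b^{\otimes i}\rightarrow M$ be a cocycle that raises degree by $\delta$. On the chart $g_0=1$, set
\[
\widetilde{\phi}(x_1,\ldots,x_i)=Sq(g)\,\phi(\theta x_1,\ldots,\theta x_i).
\]
By Lemma \ref{lem:conj}(3), this is a cocycle for the action of $E_b$ through $\gamma$. Take the $x_j$ to be Milnor basis elements and consider a term $\phi(x'_1,\ldots,x'_i)$ of the expansion. By instability, applying $Sq(g)$ to it gives a polynomial in $g_1,\ldots,g_r$ of degree at most $\delta+\sum|x'_j|$. Its coefficient has degree at most the sum of the excesses of the $x_j'$. By Lemma \ref{lem:conj}(2), the total degree is at most $\delta+\sum\wt\, x_j$.

Thus $\widetilde{\phi}$ extends to a cocycle $\overline{\mathcal{B}}^{\otimes i}\rightarrow M\otimes\calo(\delta)$ on $\mathbf{P}^r$. Forgetting internal gradings, it defines a class in $\Ext^i_{\mathcal{E}}(\mathcal{N},M\otimes\calo(\delta))$, whose pullback along $\iota$ lies in
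\[
\Ext^i_{\mathcal{E}}\big(\calo(w),M\otimes\calo(\delta)\big)\cong\bigoplus_{j\leq i}\Ext^{i-j}_{E_{b+r}}(\F,M)\otimes H^j\big(\mathbf{P}^r,\calo(\delta-w)\big).
\]
This group is zero, since $\delta-w<0$ and $i<r$. All the sheaves involved are flat over $\calo$, so the class can be restricted to the fibre at $[1:0:\ldots:0]$. There it is the transfer of $[\phi]$.
\end{proof}

\begin{rem}
Let $M$ range over the injective unstable modules. The theorem then says that $\Sigma^{\delta+d_{b+r}-d_b}\A\hq E_{b+r}\rightarrow\Sigma^\delta\A\hq E_b$ induces zero on the $i$th derived functor of destabilization, for $i<r$ and $\delta\leq d_b$.
\end{rem}

\section{Realizing Koszul duality}
\label{sect:koszul}

This section constructs a functor from multigraded modules over a polynomial algebra to spectra. It carries Koszul complexes to spectra whose cohomology is $\A\hq E_b$ in a range.

\subsection{Multigraded modules}

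For a finite set $\Lambda$, let $\mathcal{D}$ be the symmetric monoidal stable $\infty$-category of $\Z^\Lambda$-graded modules over $\one=\Sph[\N^\Lambda]$. Write $x_\lambda$ for the generators. Monomial ideals and their subquotients are pointed sets with an action of $\N^\Lambda$, and so define objects of $\mathcal{D}$.

\begin{nota}
\
\begin{enumerate}
\item For $\mu\in\Z^\Lambda$, let $N(\mu)$ be $N$ with its grading raised by $\mu$, and put $|\mu|=\sum\mu_\lambda$. The dual of a finite cell object $N$ is written $DN$.
\item For $\Xi\subset\Lambda$, let $I_\Xi$ be the ideal $(x_\lambda\mid\lambda\in\Xi)$. The Koszul object $\K_\Xi=\one/I_\Xi=\bigotimes_{\lambda\in\Xi}\one/x_\lambda$ has one cell for each subset of $\Xi$.
\item Put $\Tor\, N=H_*(N\otimes\K_\Lambda)$. This functor preserves tensor products.
\end{enumerate}
\end{nota}

The following says that the powers of $I_\Xi$ have linear resolutions.

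\begin{lem}
\label{lem:powers}
Let $I=I_\Xi$ and $s\geq 1$.
\begin{enumerate}
\item The object $I^s$ is finite, and $I^s\otimes\K_\Xi$ is a finite sum of $\K_\Xi$-modules $\Sigma^{|\mu|-s}\K_\Xi(\mu)$, where $\mu\in\N^\Xi$ and $0\leq|\mu|-s<|\mathrm{supp}\,\mu|$.
\item The map $I^{s+1}\rightarrow I^s$ is zero on $\Tor$.
\end{enumerate}
\end{lem}

\begin{proof}
By extension of scalars, one may suppose that $\Xi=\Lambda$, so that $\K_\Xi=\Sph$. In grading $\mu$, the spectrum $I^s\otimes\K_\Xi$ is the total cofibre of a cube indexed by the subsets of $\Xi$. Its vertex at $\Xi'$ is $\Sph$ if $\Xi'\subset\mathrm{supp}\,\mu$ and $|\Xi'|\leq|\mu|-s$, and is zero otherwise. This is zero if $|\mu|<s$. Otherwise it is the unreduced suspension of the $(|\mu|-s-1)$-skeleton of the simplex on $\mathrm{supp}\,\mu$. It is thus a wedge of spheres of dimension $|\mu|-s$, trivial when the skeleton is the whole simplex. This gives (1), and (2) follows for degree reasons.
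\end{proof}

\subsection{The realization functor}

Fix integers $0<q<u<v$ with
\begin{equation}
\label{eqn:range}
(v-q)2^{v-q}<2^{q+1}-2.
\end{equation}
In particular, $v\leq 2q$. Take $\Lambda=\Lambda(q,v)$, write $y=y(q)$ and put $\|\mu\|=\sum\mu_\lambda(|z_\lambda|-1)$.

\begin{thm}
\label{thm:realize}
There is an exact functor $\Phi$ from $\mathcal{D}$ to right $y$-modules with the following properties.
\begin{enumerate}
\item $\Phi\one=y$, and $\Phi(N(\mu))\simeq\Sigma^{\|\mu\|}\Phi N$ naturally in $N$.
\item $H^y_*\Phi N\cong\Tor\, N$ naturally, the part in grading $\mu$ being shifted by $\|\mu\|$.
\item The Postnikov truncation $\Phi\K_\Lambda\rightarrow H$ sends the cell indexed by $\Xi$ to $z_\Xi\in H_*^yH=\A_*/(\xi_1,\ldots,\xi_q)$.
\item For $\Lambda'=\{(a,k)\in\Lambda\mid k\leq u\}$, the map $\Phi\K_{\Lambda'}\rightarrow H$ factors through $y(u)$.
\end{enumerate}
\end{thm}

\begin{proof}
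Put $e=2^{q+1}-2$ and
\[
J=J_{2^q-1}S^2,\qquad B=\Omega^2S^{e+3},\qquad B'=\Omega J_{2^{u-q}-1}S^{e+2},\qquad \sfQ=\Sigma^\infty_+\Omega B .
\]

{\em An action on $y$.} There is a $2$-local James-Hopf fibration $J\rightarrow\Omega S^3\rightarrow\Omega S^{e+3}$. Its restriction to $J_{2^{u-q}-1}S^{e+2}$ has total space $J_{2^u-1}S^2$, as one sees in homology. Hence there are compatible equivalences over the first factor
\[
J\times_{\Omega S^3}J\simeq J\times B,\qquad J\times_{J_{2^u-1}S^2}J\simeq J\times B' .
\]
Loop the two projections and pass to Thom spectra. This gives $\mathbb{E}_1$-maps $\varepsilon,\rho:y\wedge\sfQ\rightarrow y$, where $\varepsilon$ is induced by the augmentation of $\sfQ$. They agree after composition with $y\rightarrow H$. Their restrictions to $y\wedge\Sigma^\infty_+\Omega B'$ agree after composition with $y\rightarrow y(u)$.

Under the Thom isomorphism, the resulting map
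\begin{equation}
\label{eqn:thom}
H\wedge B_+\simeq y\wedge_{y\wedge\sfQ}H\longrightarrow H\wedge_yH
\end{equation}
is induced by the equivalence between the fibres of $J\times B\rightarrow J$ and $J\rightarrow\Omega S^3$. The quotient $\A_*\rightarrow H^y_*H$ corresponds to the loop map $\Omega^2S^3\rightarrow B$. Thus (\ref{eqn:thom}) gives a ring isomorphism $H_*B\cong\A_*/(\xi_1,\ldots,\xi_q)$.

{\em Dyer-Lashof operations.} By the multiplicative Snaith splitting, $\sfQ$ is the free $\mathbb{E}_3$-ring on $S^e$. Call the resulting grading the {\em rank}. Since $\mathrm{Bar}^2\sfQ$ is the free $\mathbb{E}_1$-ring on $S^{e+2}$, the $\mathbb{E}_2$-ring $\sfQ$ has one cell in each rank $i\geq 1$, of dimension $i2^{q+1}-2$. Let $\sfQ'$ be the graded $\mathbb{E}_2$-ring built from the cells of rank less than $2^{u-q}$. The map $\Omega B'\rightarrow\Omega B$ is $(2^{u+1}-3)$-connected, so $\sfQ'\rightarrow\sfQ$ factors through $\Sigma^\infty_+\Omega B'$ as a map of augmented $\mathbb{E}_2$-rings. The rank $i$ parts of $\sfQ$ and $\sfQ'$ are $(ie-1)$-connected.

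Let $\iota\in H_e\sfQ$ be the generator. For $\lambda=(a,k)\in\Lambda$, using lower indexing, put
\[
x_\lambda=Q_1^aQ_2^{k-q-1}\iota\in H_{|z_\lambda|-1}\sfQ .
\]
This has rank $2^{a+k-q-1}$. If $k\leq u$, it comes from $\sfQ'$: this holds for $a=0$ because of the rank, and $Q_1$ is defined for $\mathbb{E}_2$-rings.

The homology suspension carries $Q_i$ to $Q_{i-1}$, and $H_*B$ is polynomial on the iterates of $Q_1$ on its bottom class \cite[Chapter III]{CLM}. For $q<k<v$, the only monomial of degree $2^k-1$ in $\xi_{q+1},\xi_{q+2},\ldots$ is $\xi_k$, since its number of factors is congruent to $1$ modulo $2^{q+1}$ and is at most $2^q$. It follows that $x_\lambda$ suspends to $z_\lambda$.

{\em A ring map.} Let $\sfP$ be the smash product of the free $\mathbb{E}_1$-rings on the spheres $S^{|z_\lambda|-1}$, $\lambda\in\Lambda$, graded by the ranks of the $x_\lambda$. Define $\sfP'$ likewise from $\Lambda'$. The multiplication of an $\mathbb{E}_2$-algebra is an $\mathbb{E}_1$-map. Hence the $x_\lambda$ define compatible graded $\mathbb{E}_1$-maps $\sfP'\rightarrow H\wedge\sfQ'$ and $\sfP\rightarrow H\wedge\sfQ$.

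The $\mathbb{E}_1$-cells of $\sfP$ are indexed by the non-empty subsets $\Xi\subset\Lambda$, and those of $\sfP'$ by the non-empty subsets of $\Lambda'$. The cell $\Xi$ has dimension $|z_\Xi|-1$. If its rank is $i$, then $2i\leq(v-q)2^{v-q}<e$, so its dimension is less than $i(e+2)<(i+1)e$. In rank $i$, the fibre of $y\wedge\sfQ\rightarrow H\wedge\sfQ$ has no homotopy below degree $(i+1)e$, and the same holds for $\sfQ'$. One can therefore choose a graded lift $\sfP'\rightarrow y\wedge\sfQ'$ and extend it to a graded lift $\sfP\rightarrow y\wedge\sfQ$. Composing with $\rho$ gives an $\mathbb{E}_1$-map $\sfP\rightarrow y$.

{\em The functor.} The assignment $\{N_\mu\}\mapsto\bigvee_\mu\Sigma^{\|\mu\|}N_\mu$ is an $\mathbb{E}_1$-monoidal functor from $\Z^\Lambda$-graded spectra to spectra. Indeed, this holds for one variable since $\Z$ is a free group, and the general case is a tensor product of these. It carries $\one$ to $\sfP$. Define $\Phi$ by following it with $-\wedge_{\sfP}y$. Then (1) is clear, and (2) holds because the only $\mathbb{E}_1$-map $\sfP\rightarrow H$ is the augmentation.

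Since the lifts are graded, their composites with $\varepsilon$ factor through the augmentation. Hence $\sfP'\rightarrow y\rightarrow y(u)$ factors through $\Sph$. This gives a unital $y$-linear map $\Phi\K_{\Lambda'}=\Sph\wedge_{\sfP'}y\rightarrow y(u)$, proving (4).

In the same way, $\Phi\K_\Lambda\rightarrow H$ factors through $y\wedge_{y\wedge\sfQ}y$. After applying $-\wedge_yH$ and (\ref{eqn:thom}), it becomes the bar construction on $H\wedge\sfP\rightarrow H\wedge\sfQ$. That map was defined by multiplying the $x_\lambda$, so it sends the cell $\Xi$ to the Pontryagin product of their suspensions. This proves (3).
\end{proof}

\begin{cor}
\label{cor:cohomology}
Let $q\leq t$ and $t+2\leq b\leq b'\leq v$. In degrees less than $2^{v-1}$, one has $H^*\Phi\K_{\Lambda\setminus\Lambda(t,b)}\cong\A\hq E_b$. In the same range, projecting the tensor factor $\K_{\Lambda(t,b')\setminus\Lambda(t,b)}$ to its top cell induces the map
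\[
\Sigma^{d_{b'}-d_b}\A\hq E_{b'}\rightarrow\A\hq E_b
\]
obtained from the inclusion of the socle of $E_{b'}\hq E_b$.
\end{cor}

\begin{proof}
In this range, $H^*_yH=E(q,v)$. By Theorem \ref{thm:realize}(3), $H_y^*\Phi\K_\Xi$ is its quotient by the $P_\lambda$ with $\lambda\notin\Xi$. The projection pulls the bottom class back to the dual of the cell $\Lambda(t,b')\setminus\Lambda(t,b)$, which is the product of the corresponding $P_\lambda$. Now apply Lemma \ref{lem:relative}.
\end{proof}

\section{Spherical classes}
\label{sect:spherical}

Theorem \ref{THM:transfer} concerns only the $E_2$-page of an Adams spectral sequence. Applying it repeatedly gives a statement about homotopy classes.

\subsection{Raising the Adams filtration}

Let $\overline{H}$ be the fibre of $\Sph\rightarrow H$ and let $\Sph_l$ be the cofibre of $\overline{H}^{\wedge l}\rightarrow\Sph$, so that $\Sph_1=H$. For a finite pointed complex $C$, write $[C,V]$ for the group of stable maps and put $\mathrm{E}^i(V)=\Ext^i_\A(H^*V,\Sigma^i\widetilde{H}^*C)$.

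\begin{lem}
\label{lem:ghost}
Let $V_0\rightarrow\ldots\rightarrow V_l$ be maps of bounded-below spectra of finite type, each zero on $\mathrm{E}^i$ for all $i<l$. Then $[C,V_0\wedge\Sph_{l+1}]\rightarrow[C,V_l\wedge\Sph_l]$ is zero.
\end{lem}

\begin{proof}
Say that a class in $[C,V\wedge\Sph_{l+1}]$ has filtration $i$ if it lifts to $V\wedge(\overline{H}^{\wedge i}/\overline{H}^{\wedge(l+1)})$. For $i<l$, such a lift defines a $d_1$-cycle in the Adams spectral sequence, hence an element of $\mathrm{E}^i(V)$. After applying one of the maps, this cycle has the form $d_1\eta$. Subtracting the image of $\eta$ under the connecting map changes the lift but not the class, and shows that the class now has filtration $i+1$. After $l$ maps it has filtration $l$, and so vanishes in $V_l\wedge\Sph_l$.
\end{proof}

\subsection{Detection}

Keep the notation of Section \ref{sect:koszul}. Let $s\geq 1$, and suppose that
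\begin{equation}
\label{eqn:params}
q\leq t\leq b-2,\qquad u=b+s^3,\qquad 2^{v-1}>d_u+s2^{u+1}.
\end{equation}
Put $\Theta=\Lambda(t,u)\setminus\Lambda(t,b)$ and $I=I_\Theta$. The unit of $y$ and the dual of $I^s\rightarrow\one$ define
\[
\alpha:\Sph\rightarrow\Phi\one\rightarrow\Phi DI^s .
\]

\begin{thm}
\label{thm:spherical}
For $0<n<d_u$, the Hurewicz image of $\Sigma^n\alpha$ in $H_n(\Omega^\infty\Sigma^n\Phi DI^s)$ is non-zero.
\end{thm}

\begin{proof}
Suppose that $S^n\rightarrow\Omega^\infty\Sigma^n\Phi DI^s$ is zero in reduced homology. Then the projection from its mapping cone to $S^{n+1}$ is surjective in homology, and its composite with $\Sigma^{n+1}\alpha$ is stably null. By restriction, there are a finite complex $C$ of dimension $n+1$ and a map $\pi:C\rightarrow S^{n+1}$ with the same two properties. The module $\widetilde{H}^*C$ is unstable.

For $0\leq j\leq s^2$, put $b_j=b+js$, and let $I_j$ be the ideal associated to $\Theta_j=\Lambda(t,u)\setminus\Lambda(t,b_j)$. Thus $I=I_0\supset I_1\supset\ldots$. Write $\K=\K_{\Lambda\setminus\Lambda(t,u)}$ and define
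\[
U_{j,l}=\Sigma^{n+1}\Phi\big(D(\one/I_j^l)\otimes\K\big),\qquad V_{j,l}=\Sigma^{n+1}\Phi\big(D(I_j^{l-1}/I_j^l)\otimes\K\big).
\]
One has $U_{j,0}=0$, and there are cofibre sequences $U_{j,l-1}\rightarrow U_{j,l}\rightarrow V_{j,l}$, covariant in $j$. All the $U_{j,l}$ map compatibly to $\Sigma^{n+1}\Phi\K$.

We claim that $V_{j,l}\rightarrow V_{j+1,l}$ is zero on $\mathrm{E}^i$ for $i<s$ and $1\leq l\leq s$. The object $I_j^{l-1}/I_j^l$ is the sum of the $\K_{\Theta_j}(\mu)$ over the $\mu\in\N^{\Theta_j}$ with $|\mu|=l-1$. Koszul objects are self-dual up to a shift, so
\[
V_{j,l}\simeq\bigvee_\mu\Sigma^{n+1-d_u+d_{b_j}-\|\mu\|}\,\Phi\K_{\Lambda\setminus\Lambda(t,b_j)}.
\]
The map to $V_{j+1,l}$ is zero on the summands with $\mu\notin\N^{\Theta_{j+1}}$. On the others it is the projection of Corollary \ref{cor:cohomology}. Put
\[
\delta=n+1-d_u+d_{b_j}-\|\mu\|-i ,
\]
so that $\delta\leq d_{b_j}$. Since $C$ has dimension $n+1$, the map on $\mathrm{E}^i$ depends only on cohomology in degrees at most $n+1-\delta$ above the bottom class of the summand. By (\ref{eqn:params}), this is within the range of Corollary \ref{cor:cohomology}. The map is therefore the transfer from $\Ext^i_{E_{b_j}}(\Sigma^\delta\F,\widetilde{H}^*C)$ for the inclusion $E_{b_j}\subset E_{b_j+s}$. It vanishes by Theorem \ref{THM:transfer}, proving the claim.

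We now show, by descending induction on $l\in\{0,\ldots,s\}$, that the class defined by $\pi$ in $[C,\Sigma^{n+1}\Phi\K\wedge\Sph_{l+1}]$ lifts to $U_{j,l}\wedge\Sph_{l+1}$, where $j=(s-l)s$. For $l=s$ this holds because $U_{0,s}$ is the fibre of $\Sigma^{n+1}\Phi\K\rightarrow\Sigma^{n+1}\Phi(DI^s\otimes\K)$ and $\Sigma^{n+1}\alpha\circ\pi$ is null. Suppose given a lift for some $l\geq 1$. By the claim and Lemma \ref{lem:ghost}, its image in $V_{j+s,l}\wedge\Sph_l$ is zero. Its image in $U_{j+s,l}\wedge\Sph_l$ thus comes from $U_{j+s,l-1}\wedge\Sph_l$, as required.

For $l=0$, this shows that $\pi$ is zero in $[C,\Sigma^{n+1}\Phi\K\wedge H]$. Composing with $\Phi\K\wedge H\rightarrow H\wedge H\rightarrow H$ shows that $\pi$ is zero in cohomology, a contradiction.
\end{proof}

\begin{rem}
By Lemma \ref{lem:powers}, the cells of $\Sigma^n\Phi DI^s$ lie in degrees at least $n-d_u+d_b-s2^u$. By (\ref{eqn:top}), this is positive when $n$ is close to $d_u$ and $b-t$ is large. The next section uses this margin to reduce the number of $\A$-module generators to one.
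\end{rem}

\section{A spectrum with cyclic cohomology}
\label{sect:cyclic}

A spectrum of finite type has cyclic cohomology if it admits a map to $H$ that is injective in homology. The examples of Section \ref{sect:spherical} are first placed in suspensions of the $y(u)$. Infinitely many of these are then placed in $H$.

\begin{nota}
Put $c(m,u)=(2^{m+1}-1)(2^{u+2}-1)$.
\end{nota}

\subsection{Subquotients of $y(u)$}

\begin{prop}
\label{prop:block}
Let $s,m\geq 1$. There exist integers $u>m$ and $n>0$, a cofibre sequence $G\rightarrow Y\rightarrow W$ of bounded-below spectra of finite type, and $\beta\in\pi_nG$, such that:
\begin{enumerate}
\item $Y\rightarrow W$ is injective in homology;
\item $\beta$ has Adams filtration at least $s-1$;
\item the image of $\beta$ in $H_{n+j}(\Omega^\infty\Sigma^jY)$ is non-zero for $0\leq j\leq s$;
\item $W$ is a subquotient of $\Sigma^{c(m,u)}y(u)$.
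\end{enumerate}
\end{prop}

\begin{proof}
The differences between $q<t<b<u<v$ are chosen first, and $q$ last. Set
\[
u-b=s^3,\qquad b-t=1+2^{s^3+2}(s+2+2^{m+3}),
\]
and write $c=c(m,u)$. By (\ref{eqn:top}),
\begin{equation}
\label{eqn:margin}
d_b\geq(s+2)2^u+c .
\end{equation}
Choose $v-u$ with $2^{v-u-1}>u-t+2s$, so that (\ref{eqn:params}) holds. The difference $\kappa=t-q$ will be chosen below, depending only on $s$ and $m$. Finally, take $q\geq\max(s,m)$ large enough for (\ref{eqn:range}). Define $n$ by
\[
d_u-2^{q+2}\leq n<d_u-2^{q+1},\qquad n+s-c\equiv-2\kappa \pmod{2^{q+1}}.
\]

Let $G\rightarrow Y\rightarrow W$ be the result of applying $\Sigma^n\Phi(DI^s\otimes-)$ to $I\rightarrow\one\rightarrow\K_\Theta$. Let $\beta$ be given by the unit of $y$ and the composite
\[
\one\rightarrow DI^s\otimes I^s\rightarrow DI^s\otimes I^{s-1}\rightarrow\ldots\rightarrow DI^s\otimes I,
\]
in which the first map is the coevaluation. The image of $\beta$ in $Y$ is $\Sigma^n\alpha$, so (3) follows from Theorem \ref{thm:spherical}. The map $\one\rightarrow\K_\Theta$ is injective on $\Tor$, and the last $s-1$ maps above are zero on $\Tor$ by Lemma \ref{lem:powers}. Hence (1) and (2) follow from Theorem \ref{thm:realize}(2) and Lemma \ref{lem:relative}.

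For (4), dualizing Lemma \ref{lem:powers}(1) gives
\[
W\simeq\bigvee_{i=1}^K\Sigma^{c+c_i}\Phi\K_\Theta,\qquad c_i=n+s-c-\sum_\lambda\mu^{(i)}_\lambda|z_\lambda| ,
\]
for certain $\mu^{(i)}\in\N^\Theta$ with $|\mu^{(i)}|<|\mathrm{supp}\,\mu^{(i)}|+s$. The last sum is thus at most $d_u-d_b+s2^u$. Put $\ell_i=\sum_{(a,k)}\mu^{(i)}_{(a,k)}2^a$. By (\ref{eqn:margin}) and the choice of $n$,
\[
2^u\leq c_i\leq d_u,\qquad c_i\equiv\ell_i-2\kappa\pmod{2^{q+1}}.
\]
When indexed by the pairs $(a,k-t)$, the set $\Theta$ depends only on $s$ and $m$. The same is therefore true of $K$ and the $\ell_i$.

We claim that, for $\kappa$ large, there is for each $i$ a monomial of degree $c_i$ of the form
\[
z_{\Xi_i}=\xi_{t+1-i}\cdot(\text{a monomial in }\xi_{q+1},\ldots,\xi_{t-K}).
\]
Take $\kappa$ larger than $K$ and the $\ell_i$, and put $N_i=c_i+2\kappa-\ell_i-2^{t+1-i}$. This is a multiple of $2^{q+1}$ with $2^t\leq N_i\leq 2d_u$. It suffices to write $N_i$ as a sum of exactly $2\kappa-\ell_i-1$ powers $2^k$ with $q<k\leq t-K$.

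The greedy expansion has at most $N_i2^{K-t}+\kappa$ terms. By (\ref{eqn:top}), this is at most $C_0+\kappa$, with $C_0$ depending only on $s$ and $m$. Splitting one term at a time into two equal terms realizes every larger number of terms up to $N_i2^{-q-1}\geq 2^{\kappa-1}$. The claim follows on choosing $\kappa$ so that $C_0+\kappa\leq 2\kappa-\ell_i-1\leq 2^{\kappa-1}$ for all $i$.

Since $c_i<2^{v-1}$, the sets $\Xi_i$ lie in $\Lambda'$. They are disjoint from $\Theta$, and none contains another because of the factors $\xi_{t+1-i}$. Let $\mathbb{L}$ be the colimit of the $\K_\Xi$ over the sets $\Xi$ contained in some $\Xi_i$. It has one cell for each such $\Xi$, and the $\Xi_i$ are its maximal cells. Inclusion, and projection to the maximal cells, give maps
\[
y(u)\leftarrow\Phi\K_{\Lambda'}\leftarrow\Phi(\mathbb{L}\otimes\K_\Theta)\rightarrow\bigvee_i\Sigma^{c_i}\Phi\K_\Theta\simeq\Sigma^{-c}W .
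\]
By Theorem \ref{thm:realize} and Lemma \ref{lem:relative}, the two maps pointing left are injective in homology and the third is surjective. This proves (4).
\end{proof}

\subsection{Subquotients of $BP$-modules}

For a finite set $\mathcal{J}$ of positive integers, let $BP/v_{\mathcal{J}}$ be the smash product over $BP$ of the modules $BP/v_j$, $j\in\mathcal{J}$. Recall that the map to $H$ identifies its homology with the free $H_*BP=\F[\zeta_1^2,\zeta_2^2,\ldots]$-submodule of $\A_*$ on the square-free monomials in the classes $\tau_j=\zeta_{j+1}$, $j\in\mathcal{J}$.

In this subsection, $Q_i$ denotes the Milnor primitive. It acts on $\A_*$ as a derivation, with
\begin{equation}
\label{eqn:Q}
Q_i\tau_j=\zeta_{j-i}^{2^{i+1}}\quad(i\leq j),\qquad Q_i\tau_j=0\quad(i>j).
\end{equation}

\begin{lem}
\label{lem:Ty}
There is a map of $\mathbb{E}_1$-rings $T(u)\rightarrow y(u)$.
\end{lem}

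\begin{proof}
Lift $T(u)\rightarrow H$ through the Postnikov tower of $y(u)$, which is a tower of square-zero extensions \cite[Section 7.4.1]{HA}. The obstructions lie in the topological Hochschild cohomology groups $THH^{j+2}(T(u);\pi_jy(u))$, $j>0$. Now $\Tor^{H_*T(u)}(\F,\F)$ is exterior on classes of total degrees $2^{i+1}-1$, $1\leq i\leq u$. The group therefore vanishes unless $j+2$ is a sum of distinct such numbers. Every such sum is less than $2^{u+2}-4$, and none equals $2^{u+1}$.

The first three $y(u)$-cells of $H$ have dimensions $0$, $2^{u+1}-1$ and $2^{u+2}-2$. Hence, for $0<j<2^{u+2}-4$, the group $\pi_jy(u)$ vanishes unless $j+2=2^{u+1}$. All the obstruction groups are thus zero.
\end{proof}

\begin{prop}
\label{prop:BP}
Let $1\leq m<u$, $\mathcal{J}=\{m+1,\ldots,u+m+1\}$ and $c'=(2^{m+1}-1)(2^{u+2}-2)$. Then $\Sigma^{c'}y(u)$ is a subquotient of $BP/v_{\mathcal{J}}$.
\end{prop}

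\begin{proof}
Write $T=T(u)$. The group $H^T_*(BP/v_{\mathcal{J}})$ is the quotient of $H_*(BP/v_{\mathcal{J}})$ by the multiples of $\zeta_1^2,\ldots,\zeta_u^2$. Consider the product of $u$ classes
\[
x=\tau_{m+1}\cdots\tau_{u-1}\cdot\tau_{u+1}\cdots\tau_{u+m+1}.
\]
In the quotient, (\ref{eqn:Q}) gives the following for $i<u$. If $j<u$, then $Q_i\tau_j$ is $1$ for $i=j$ and zero otherwise. If $0\leq k\leq m$, then $Q_i\tau_{u+1+k}=0$ for $i>k$. The matrix $(Q_i\tau_j)$ is therefore triangular after reordering, and
\[
Q_0Q_1\cdots Q_{u-1}x=\prod_{i=0}^m\zeta_{u+1}^{2^{i+1}}\neq 0 .
\]
This class has degree $c'$. Hence there is $\phi\in H_T^{c'}(BP/v_{\mathcal{J}})$ with $Q_0\cdots Q_{u-1}\phi\neq 0$.

Let $Z'$ be the skeleton of dimension $|x|=c'+2^{u+1}-2-u$ in a minimal $T$-cell structure on $BP/v_{\mathcal{J}}$. Its inclusion is injective on $H_*^T$, and $Q_0\cdots Q_{u-1}\phi$ remains non-zero on $Z'$. By Lemma \ref{lem:Ty}, $y(u)\rightarrow H$ is a map of $T$-modules. Its fibre has no homotopy below degree $2^{u+1}-2$, so $\phi$ lifts to a $T$-linear map $Z'\rightarrow\Sigma^{c'}y(u)$.

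The module $H_T^*y(u)$ is dual to $\F[\zeta_1,\ldots,\zeta_u]/(\zeta_i^2)$. It is free of rank one over the exterior algebra on $Q_0,\ldots,Q_{u-1}$. The lift is non-zero on its socle, hence is injective on $H^*_T$. The result follows from Lemma \ref{lem:relative}.
\end{proof}

\subsection{The counterexample}

\begin{proof}[Proof of Theorem \ref{THM:main}]
Put $m_1=1$. Given $m_s$, apply Proposition \ref{prop:block} to the pair $(s+1,m_s)$. This gives $u_s$, $n_s$, a cofibre sequence $G_s\rightarrow Y_s\rightarrow W_s$ and a class $\beta_s$. Put $m_{s+1}=u_s+m_s+2$, so that the sets $\mathcal{J}_s=\{m_s,\ldots,u_s+m_s+1\}$ are pairwise disjoint. The homology of $Y_s$ and $W_s$ vanishes below degree $c(m_s,u_s)$, which tends to infinity. All the wedges below are therefore of finite type.

Let $Z$ be the union of the modules $BP/v_{\mathcal{J}_s}$ along $BP$. Since the $\mathcal{J}_s$ are disjoint, the canonical map $Z\rightarrow H$ is injective in homology. Projecting each factor $BP/v_{m_s}$ to its top cell gives a map
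\[
Z\rightarrow\bigvee_s\Sigma^{2^{m_s+1}-1}BP/v_{\mathcal{J}_s\setminus\{m_s\}},
\]
which is surjective in homology. By Proposition \ref{prop:BP} and Lemma \ref{lem:subquot}, $\bigvee_s\Sigma^{c(m_s,u_s)}y(u_s)$ is a subquotient of $H$. By Proposition \ref{prop:block}(4), so is $\bigvee_sW_s$.

Choose $H\leftarrow Z'\rightarrow\bigvee_sW_s$ exhibiting this, and define
\[
X=Z'\times_{\bigvee_sW_s}\bigvee_sY_s .
\]
This is bounded below and of finite type. By Lemma \ref{lem:subquot}, $X\rightarrow Z'\rightarrow H$ is injective in homology. Hence $X$ is connective and $H^*X$ is a quotient of $\A$.

The fibre of $X\rightarrow Z'$ is $\bigvee_sG_s$. Let $\alpha_s\in\pi_{n_s}X$ be the image of $\beta_s$; it has Adams filtration at least $s$. The projection $X\rightarrow Y_s$ carries $\alpha_s$ to the image of $\beta_s$. By Proposition \ref{prop:block}(3) and naturality, the Hurewicz image of $\alpha_s$ in $H_{n_s+j}(\Omega^\infty\Sigma^jX)$ is non-zero for $0\leq j\leq s$.
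\end{proof}

\end{document}
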